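# Wave equations with mass and dissipation: a short proof without diagonalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nunes do Nascimento and Wirth established energy, $L^p$–$L^q$ and scattering results for wave equations with asymptotically scale-invariant mass and dissipation. We derive these results from two short lemmas on a $2\times2$ system. The main point is to measure time in wavelengths before differentiating in the frequency. The dispersive estimate then follows with about half as many derivatives of the coefficients and with no integrability assumption. One borderline $L^2$ case of the original statement is false. We give a counterexample there and prove all other cases.

## 1. Results

### Setting

We shift time so that it starts at $1$; our $t$ is the $1+t$ of [NW]. For real coefficients $b,m$ and $n\ge1$, consider

$$u_{tt}-\Delta u+b(t)u_t+m(t)u=0\quad\text{on }[1,\infty)\times\mathbb R^n,\qquad (u,u_t)|_{t=1}=(u_0,u_1).\tag{1}$$

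Throughout we assume that, for some real $b_0,m_0$,

$$\varepsilon(t):=|tb(t)-b_0|+|t^2m(t)-m_0|\to0\qquad(t\to\infty).$$

We refer to two further conditions.

- $(S_k)$: $b\in C^{k+1}$ and $m\in C^k$, with $|b^{(j)}|\lesssim t^{-1-j}$ for $0\le j\le k+1$ and $|m^{(j)}|\lesssim t^{-2-j}$ for $0\le j\le k$.
- $(I_\sigma)$: $\int_1^\infty\varepsilon(t)^\sigma\,dt/t<\infty$.

Put

$$\lambda(t)=\exp\Big(\frac12\int_1^tb(\tau)\,d\tau\Big),\qquad \gamma_0=-\frac12+\frac12\operatorname{Re}\sqrt{(b_0-1)^2-4m_0}.$$

Then $\gamma_0\le0$ if and only if $b_0(b_0-2)\le4m_0$, and the cases of equality correspond.

Let $1<p\le2$, $\frac1p+\frac1q=1$, $\theta=\frac1p-\frac1q$ and $r=n\theta$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^{r,p}}=\|\langle D\rangle^rf\|_p$. The estimate in question is

$$\big\|\big(t^{-1}u,\nabla u,u_t\big)(t)\big\|_q\lesssim\frac{t^{-\frac{n-1}2\theta}}{\lambda(t)}\big(\|u_0\|_{H^{r+1,p}}+\|u_1\|_{H^{r,p}}\big).\tag{2}$$

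### Previous results

The main theorem of Nunes do Nascimento and Wirth [NW, Theorem 3.6] asserts (2) when the above derivative bounds hold up to order $n+1$ for both coefficients, $\gamma_0\le0$, and one of the following holds:

- $(I_1)$;
- $(I_\sigma)$ for some $\sigma\in(1,2]$, together with $4m_0<(b_0-1)^2$.

For $p=2$ they require only one derivative [NW, Theorems 3.1, 3.2].

Exactly scale-invariant coefficients can be treated by special functions [W1, BR, IM]. Non-effective dissipation without mass was treated by Wirth [W2].

For general coefficients, the proofs I know are that of [NW] and its extension to systems [W3], both building on [RW]. The proof in [NW] has four stages:

1. parameter-dependent Levinson and Hartman–Wintner theorems at low frequencies;
2. derivative estimates along the boundary between phase-space zones;
3. about $n/2$ diagonalisation steps in a scale of symbol classes, followed by derivative estimates for a Peano–Baker series;
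4. the Hörmander–Mikhlin theorem and the dispersive estimate for free waves.

Matsuyama and Ruzhansky [MR] use asymptotic integration in place of repeated diagonalisation. They treat equations without lower-order terms and need more regular data.

### What is new

**Theorem 1.** *Estimate (2) holds in each of the following cases.*

*(a) $p=2$, $(S_0)$ holds, and either $\gamma_0<0$, or $\gamma_0=0$ and $(I_1)$ holds.*

*(b) $1<p<2$, $(S_k)$ holds with $k=\lfloor n/2\rfloor$, and $\gamma_0<\frac{n+1}2\theta$.*

This contains every case of [NW, Theorems 3.1, 3.2, 3.6] except $p=2$, $\gamma_0=0$ without $(I_1)$. **In that case the assertion is false**, as Section 6 shows. Section 5 recovers the other two theorems of [NW, Section 3], on moment conditions and scattering.

The main contribution is the proof. Differentiating a solution in $\rho=|\xi|$ at fixed $t$ hits the phases $e^{\pm it\rho}$ and produces powers of $t$. Repeated diagonalisation serves to compensate for these powers. We differentiate instead at fixed $y=\rho(t-s)$, where $s$ is the starting time, and the powers never appear. One induction then estimates the wave operator for all starting times and all frequencies. The propagator is a free propagator between two such wave operators.

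Besides elementary linear ODE theory, we use Plancherel's theorem, the Riesz–Thorin theorem, Sobolev embedding, and the classical bound [S, Ch. VIII, §3]

$$\Big|\int_{S^{n-1}}e^{ix\cdot\omega}\psi(\omega)\,d\omega\Big|\lesssim|x|^{-\frac{n-1}2},\qquad\psi\in\{1,\omega_1,\dots,\omega_n\}.\tag{3}$$

No result of [NW] is used.

Several ideas come from elsewhere. The substitution $v=\lambda\hat u$ is Liouville's, and the low-frequency system in Lemma 2 is essentially that of [NW]. Donninger and Schlag [DS] rescale by the spectral parameter to control derivatives of Jost solutions. Differentiating at fixed $y$ is also a Fourier-side form of commuting with the scaling vector field [K]. The final dyadic argument is the standard one for free waves; compare [B].

## 2. The energy bound

Assume $(S_k)$ for some $k\ge0$. Implicit constants are independent of times, frequencies and data.

Let $\rho=|\xi|>0$ and $v=\lambda\hat u$. Then

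$$v_{tt}+(\rho^2+V)v=0,\qquad V=m-\tfrac12b'-\tfrac14b^2,\qquad|V^{(j)}|\lesssim t^{-2-j}\quad(j\le k).$$

The column vector $Y=(\rho v,v_t)$ solves

$$\partial_tY=\Big(\rho J-\frac V\rho N\Big)Y,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{4}$$

Let $E(t,s)$ be the propagator of (4), so that $Y(t)=E(t,s)Y(s)$. The system has trace zero, so $\det E=1$. Define

$$g_t=1+\frac1{t\rho},\qquad G_t=\begin{pmatrix}g_t&0\\0&1\end{pmatrix},\qquad M(t,s)=G_tE(t,s)G_s^{-1}.$$

Here the subscripts label times. The matrix $M$ propagates $G_tY=((\rho+1/t)v,\partial_tv)$.

Call $\gamma$ *admissible* if $\gamma>\gamma_0$, or if $\gamma=\gamma_0=0$ and $(I_1)$ holds.

**Lemma 2.** *If $\gamma$ is admissible, then $\|M(t,s)\|\lesssim(g_s/g_t)^\gamma$ for $1\le s\le t$ and $\rho>0$.*

*Proof.* Both $M(t,s)$ and $g_s/g_t$ are multiplicative under concatenation of intervals. So we may assume that $[s,t]$ lies on one side of $1/\rho$.

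If $s\ge1/\rho$, then $g_s,g_t\in[1,2]$. Since $J$ is skew-symmetric, $\|E(t,s)\|\le\exp\int_s^\infty\rho^{-1}|V|\,d\tau\lesssim1$.

If $t\le1/\rho$, then $g_s/g_t\asymp t/s$. On $[s,t]$ we have $|G_\tau Y|\asymp|X|$, where $X=\lambda(\hat u/\tau,\partial_\tau\hat u)$. Equation (1) gives

$$\tau X'=(A+R)X,\qquad A=\begin{pmatrix}\frac{b_0}2-1&1\\-m_0&-\frac{b_0}2\end{pmatrix},\qquad\|R\|\lesssim\varepsilon(\tau)+\tau^2\rho^2.$$

The eigenvalues of $A$ are $-\frac12\pm\frac12\sqrt{(b_0-1)^2-4m_0}$. If $\gamma>\gamma_0$, choose $\beta\in(\gamma_0,\gamma)$. If $\gamma=\gamma_0=0$, the eigenvalues are $0$ and $-1$, and we take $\beta=0$. In both cases $\|e^{zA}\|\lesssim e^{\beta z}$ for $z\ge0$.

Apply Duhamel's formula, and then Gronwall's inequality to $\tau^{-\beta}|X(\tau)|$. Since $\int_s^t\tau\rho^2\,d\tau\le\frac12$, we get

$$|X(t)|\lesssim\Big(\frac ts\Big)^\beta\exp\Big(C\int_s^t\varepsilon(\tau)\frac{d\tau}\tau\Big)|X(s)|.$$

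The exponential is $\lesssim(t/s)^{\gamma-\beta}$. This follows from $\varepsilon\to0$ in the first case and from $(I_1)$ in the second. ∎

## 3. The wave operator

Write $\delta=\rho\partial_\rho$. For fixed $s$ we have $\delta(g_s^{-1})=g_s^{-1}(1-g_s^{-1})$, and therefore

$$|\delta^j(g_s^{-1})|\le C_j\,g_s^{-1}\qquad(j\ge0).\tag{5}$$

**Lemma 3.** *For each $s\ge1$ the limit*

$$W_s(\rho)=\lim_{t\to\infty}e^{-(t-s)\rho J}E(t,s)$$

*exists, is $C^k$ in $\rho>0$, and has determinant $1$. For every $\gamma>\gamma_0$, the matrix $\Omega_s=W_sG_s^{-1}$ satisfies*

$$\|\delta^j\Omega_s\|\lesssim g_s^\gamma\qquad(0\le j\le k,\ s\ge1,\ \rho>0).$$

*Proof.* Fix $s$. Use $y\ge0$ and $\rho$ as independent variables, and set $t=s+y/\rho$. The matrix $F(y,\rho)=E(t,s)$ solves

$$\partial_yF=(J-PN)F,\qquad F(0,\rho)=I,\qquad P=\rho^{-2}V(s+y/\rho).$$

The frequency now occurs only in $P$. At fixed $y$, the operator $\delta$ acts on functions of $t$ as $-(t-s)\partial_t$. Since $0\le t-s\le t$, the bounds on $V$ give

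$$|\delta^jP|\lesssim(t\rho)^{-2}=(s\rho+y)^{-2}\qquad(j\le k).\tag{6}$$

By differentiable dependence on parameters, $F_j=\delta^jF$ exists for $j\le k$. For $j\ge1$ it solves

$$\partial_yF_j=(J-PN)F_j-\sum_{l<j}\binom jl(\delta^{j-l}P)NF_l,\qquad F_j(0,\rho)=0.\tag{7}$$

We show by induction that

$$\nu_j(t):=\big\|G_t\,F_j(\rho(t-s),\rho)\,G_s^{-1}\big\|\lesssim(g_s/g_t)^\gamma.\tag{8}$$

For $j=0$ this is Lemma 2. For $j\ge1$, apply Duhamel's formula to (7), with integration variable $y'=\rho(\tau-s)$. The homogeneous propagator from $y'$ to $y$ is $E(t,\tau)$. Using (6) and $G_\tau NG_\tau^{-1}=N/g_\tau$, we obtain

$$\nu_j(t)\lesssim\sum_{l<j}\int_s^t\|M(t,\tau)\|\,\nu_l(\tau)\,\frac{d\tau}{\rho\tau^2g_\tau}.$$

Apply Lemma 2 with an exponent $\beta\in(\gamma_0,\gamma)$, and use the induction hypothesis. The substitution $z=g_\tau$, $dz=-d\tau/(\rho\tau^2)$ gives

$$\nu_j(t)\lesssim\int_{g_t}^{g_s}\Big(\frac z{g_t}\Big)^\beta\Big(\frac{g_s}z\Big)^\gamma\frac{dz}z\le\frac1{\gamma-\beta}\Big(\frac{g_s}{g_t}\Big)^\gamma.$$

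This proves (8).

Now let $\rho$ range over a compact subset of $(0,\infty)$. By (8), the $F_j$ are bounded uniformly in $y$. Since $e^{-yJ}$ is a rotation, (6) gives

$$\partial_y(e^{-yJ}F_j)=-e^{-yJ}N\,\delta^j(PF)=O\big((1+y)^{-2}\big).$$

Thus $e^{-yJ}F$ converges in $C^k_{\rm loc}(0,\infty)$ as $y\to\infty$. The limit is $W_s$, and its determinant is $1$. Letting $t\to\infty$ in (8) gives $\|(\delta^jW_s)G_s^{-1}\|\lesssim g_s^\gamma$. The product rule and (5) finish the proof. ∎

Multiply $E(\tau,t)E(t,1)=E(\tau,1)$ on the left by $e^{-(\tau-t)\rho J}$ and let $\tau\to\infty$. This gives $W_tE(t,1)=e^{(t-1)\rho J}W_1$, that is,

$$M(t,1)=\Omega_t^{-1}\,e^{(t-1)\rho J}\,\Omega_1.\tag{9}$$

Since $\det\Omega_t=1/g_t$, the entries of the $2\times2$ matrix $\Omega_t^{-1}$ are those of $g_t\Omega_t$, up to sign and position. As $\delta g_t=1-g_t$, Lemma 3 yields

$$\|\delta^j(\Omega_t^{-1})\|\lesssim1\qquad(t\rho\ge1,\ j\le k).\tag{10}$$

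Here and below, $\delta$ is taken at fixed $t$.

## 4. Proof of Theorem 1

By density we may take Schwartz data. Put $f=(\langle D\rangle^{r+1}u_0,\langle D\rangle^ru_1)$ and $\xi=\rho\omega$ with $|\omega|=1$. From the definitions,

$$\lambda(t)\big(t^{-1}\hat u,\ i\xi\hat u,\ \partial_t\hat u\big)=T\hat f,\qquad T=Q\,M(t,1)\,B,$$

where

$$Q=\frac1{1+t\rho}\begin{pmatrix}1&0\\it\rho\,\omega&0\\-\frac12tb(t)&1+t\rho\end{pmatrix},\qquad B=\langle\rho\rangle^{-r-1}\begin{pmatrix}1+\rho&0\\\frac12b(1)&\langle\rho\rangle\end{pmatrix}.$$

We must show that $\|T(D)\|_{p\to q}\lesssim t^{-\frac{n-1}2\theta}$.

The explicit factors satisfy $\|\delta^jQ\|\lesssim1$ and $\|\delta^jB\|\lesssim\langle\rho\rangle^{-r}$. So for admissible $\gamma\ge0$, Lemma 2 gives

$$\|T\|\lesssim c(\rho):=(1+1/\rho)^\gamma\langle\rho\rangle^{-r}.\tag{11}$$

**Case (a).** Here $r=0$, and $\gamma=0$ is admissible. Plancherel's theorem and (11) give (2).

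**Case (b).** Fix $\gamma$ with $\max(\gamma_0,0)<\gamma<\frac{n+1}2\theta$. Insert $e^{yJ}=\frac12\sum_\pm e^{\pm iy}(I\mp iJ)$ into (9). By (10) and Lemma 3 with $s=1$,

$$T=\sum_\pm e^{\pm i(t-1)\rho}a_\pm(t,\rho,\omega),\qquad\|\delta^ja_\pm\|\lesssim c(\rho)\quad(t\rho\ge1,\ j\le k).\tag{12}$$

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{\mu\in2^{\mathbb Z}}\chi(\rho/\mu)=1$, and put $T_\mu=\chi(\rho/\mu)T$. For fixed $t$ the multiplier $T$ is bounded, because $g_1/g_t\le t$. Hence $\sum_\mu T_\mu(D)f=T(D)f$ in $L^2$. The kernel of $T_\mu(D)$ is

$$K_\mu(x)=(2\pi)^{-n}\int_0^\infty\!\!\int_{S^{n-1}}e^{i\rho x\cdot\omega}\chi(\rho/\mu)\,T\,d\omega\,\rho^{n-1}d\rho.$$

We claim that

$$\|K_\mu\|_\infty\lesssim c(\mu)\,\mu^n(t\mu)^{-\frac{n-1}2}\qquad\text{if }\mu\le1\text{ or }t\ge2.\tag{13}$$

If $t\mu\le2$ or $n=1$, this follows directly from (11). Otherwise $t\ge2$, and $t\rho\ge1$ on the support of the integrand. There are two regions.

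- If $|x|\ge t/4$, apply (3) to the inner integral. This gives (13), because $T$ is affine in $\omega$ with coefficients $O(c(\rho))$.
- If $|x|<t/4$, then $|x\cdot\omega\pm(t-1)|\ge t/4$. Use (12) and integrate by parts $k$ times in $\rho$. The result is $O(c(\mu)\mu^n(t\mu)^{-k})$, and $k\ge\frac{n-1}2$.

Interpolate (13) with the bound $\|T_\mu(D)\|_{2\to2}\lesssim c(\mu)$ from (11). For $\mu\le1$ or $t\ge2$ this gives

$$\|T_\mu(D)\|_{p\to q}\lesssim t^{-\frac{n-1}2\theta}\,\mu^{\frac{n+1}2\theta}(1+1/\mu)^\gamma\langle\mu\rangle^{-r}.$$

These bounds are summable over $\mu\le1$, since $\gamma<\frac{n+1}2\theta$. If $n\ge2$ and $t\ge2$, they are also summable over $\mu>1$, since $r=n\theta>\frac{n+1}2\theta$.

It remains to bound $\sum_{\mu>1}T_\mu$ when $n=1$ or $t\le2$. In these cases no decay is required. By (11) this multiplier is $O(\langle\rho\rangle^{-r})$, so it maps $H^{-r/2}$ to $H^{r/2}$ uniformly in $t$. Since $\frac r2=n(\frac12-\frac1q)$ and $q<\infty$, Sobolev embedding gives $H^{r/2}\subset L^q$ and, dually, $L^p\subset H^{-r/2}$. This completes the proof. ∎

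## 5. Scattering and moment conditions

**Corollary 4.** *Assume $(S_0)$, let $\gamma\ge0$ be admissible, and suppose that*

$$\mathcal N:=\big\|(1+|\xi|^{-1})^\gamma\big(\langle\xi\rangle\hat u_0,\hat u_1\big)\big\|_2<\infty.$$

*Then $\|(t^{-1}u,\nabla u,u_t)(t)\|_2\lesssim\mathcal N/\lambda(t)$. Moreover, there is a solution of $w_{tt}=\Delta w$, depending linearly and injectively on the data, such that*

$$\|(\nabla w,w_t)\|_2\lesssim\mathcal N,\qquad\lim_{t\to\infty}\big\|\lambda(t)(\nabla u,u_t)(t)-(\nabla w,w_t)(t)\big\|_2=0.$$

*Proof.* Lemma 2 gives $|G_tY(t)|\lesssim g_1^\gamma|G_1Y(1)|$. The right side has $L^2$ norm $\lesssim\mathcal N$. Since $Q$ is bounded, the first claim follows.

The vector $Z(t)=\lambda(\rho\hat u,\partial_t\hat u)=Y(t)-(0,bv/2)$ has the same majorant. For fixed $\xi\ne0$, the function $v$ is bounded and $b\to0$. So Lemma 3 with $k=0$ gives

$$e^{-(t-1)\rho J}Z(t)\to W_1Y(1)$$

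pointwise, and hence in $L^2$ by dominated convergence. Define $w$ by $(\rho\hat w,\partial_t\hat w)=e^{(t-1)\rho J}W_1Y(1)$. Injectivity follows from $\det W_1=1$. ∎

Taking $\gamma=0$ gives the modified scattering theorem [NW, Theorem 3.5], outside the false borderline case.

The moment theorem [NW, Theorem 3.4] concerns $\gamma_0>0$ and a parameter $\kappa\ge\gamma_0+1$. By Taylor's formula, its moment conditions give $|\hat u_0|+|\hat u_1|=O(|\xi|^d)$ near $0$ for some $d>\kappa-n/2$. So it follows by taking $\gamma=\kappa$.

## 6. The excluded case is false

Take

$$b=0,\qquad m(t)=-\frac1{t^2(1+\log t)}.$$

Then $\lambda=1$ and $b_0=m_0=0$, so $b_0(b_0-2)=4m_0<(b_0-1)^2$. Condition $(S_k)$ holds for every $k$, and $(I_\sigma)$ holds for every $\sigma>1$. Thus the hypotheses of [NW, Theorems 3.2, 3.5, 3.6] are satisfied.

At frequency zero, $\phi(t)=t(1+\log t)$ solves $\phi''+m\phi=0$ with $\phi(1)=1$ and $\phi'(1)=2$. Consider the data $(u_0,u_1)=(h,2h)$, where $h$ lies in the closed subspace of $L^2$ defined by $\operatorname{supp}\hat h\subset\{|\xi|\le1\}$.

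The map $h\mapsto u_t(t)$ is a Fourier multiplier. Its symbol is continuous and equals $\phi'(t)=2+\log t$ at $\xi=0$, so its norm is at least $2+\log t$. By the uniform boundedness principle, there is a single $h$ for which $\|u_t(t)\|_2$ is unbounded as $t\to\infty$. Hence both (2) with $p=2$ and modified scattering fail.

The failure of (2) does not depend on a negative coefficient. Take $m=0$ and $b=\frac2t+\frac2{t(1+\log t)}$. The same hypotheses hold, now with $b_0=2$, $m_0=0$ and $\lambda=t(1+\log t)$. The zero-frequency solution $\phi=1$ shows in the same way that the bound for $t^{-1}u$ fails by at least the factor $1+\log t$.
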